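# Domain walls in expanding spaces: the adiabatic law for all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a kink of the nonlinear Klein-Gordon equation in a slowly expanding space follows the adiabatic relations for its velocity and width at all times, even when the scale factor grows without bound. The result holds for the full field equation, for the sine-Gordon, $\phi^4$ and general nondegenerate potentials, and includes all slow power-law expansions. The error in the velocity is of second order in the expansion rate, uniformly in the total expansion and in the initial speed. The main step is an inequality showing that the time-averaged pressure of any finite-energy solution is asymptotically nonnegative. For fast expansions we bound the Lorentz factor on both sides, independently of the rate. We also show that a fast expansion-contraction cycle can leave a sine-Gordon kink moving faster than before.

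## I. Introduction

A domain wall separates regions in which a field has settled into different vacua. Walls occur in magnetic materials, in liquid crystals and in models of the early Universe, and in each case the medium may be stretched or compressed while the wall moves. The simplest model of this situation is a Klein-Gordon kink in a one-dimensional space with scale factor $a(t)$.

Cao, Zamora-Sillero and Quintero [1] studied this model with an *Ansatz* for the center and width of the kink. For slow changes of $a$ they found that the peculiar velocity and the physical width are

$$
V_{\rm ad}=\frac{P_0}{\sqrt{M^2a^2+P_0^2}},\qquad l=\frac{l_0}{\gamma_{\rm ad}},\qquad \gamma_{\rm ad}=(1-V_{\rm ad}^2)^{-1/2}. \tag{1}
$$

Here $M$ and $l_0$ are the mass and width at rest, and $P_0$ is the initial momentum. They also observed numerically that the kink is slower after a fast expansion-contraction cycle. Their *Ansatz* leaves out radiation, and the error in (1) is not estimated.

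Equation (1) describes motion along a geodesic. For nontopological solitons on a background varying at a rate $\epsilon$, such motion was proved by Stuart [2] up to a time $t_*/\epsilon$ with $t_*$ small, and by Yang [3] up to $T/\epsilon$ with $T$ fixed. Muñoz [4] obtained all-time results for generalized KdV and Schrödinger solitons in media that change by a bounded total amount. Cosmological walls have been studied by formal expansions and numerically [5–7], and the existence of static sine-Gordon kinks in de Sitter space is analyzed in [8]. We know of no earlier estimate that justifies (1) uniformly as $a\to\infty$.

A direct estimate of the remainder loses a power of $a$, and there is a physical reason for the difficulty. Anharmonic oscillations can have negative pressure [9], in which case the expansion feeds energy into them. Nor can one assume that radiation disperses, since in an expanding space it can condense into oscillons [10]. We control the pressure of the whole field without deciding what becomes of the radiation.

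The paper is organized as follows. Section II gives the balance laws and shows that slow expansion supplies almost no energy to any finite-energy solution (Theorem 1). Section III introduces collective coordinates for the exact field. Section IV proves (1) for all times (Theorem 2, our main result) and then treats fast changes of $a$ (Theorems 3 and 4). Two appendices contain the proofs of the pressure estimates.

## II. Energy and pressure in expanding spaces

Let $ds^2=dt^2-a^2dx^2$, with $a>0$ of class $C^2$ and $a(0)=1$. Write $H=\dot a/a$ and $D=a^{-1}\partial_x$. The field equation is

$$
\Box\phi+U'(\phi)=0,\qquad \Box=\partial_t^2+H\partial_t-D^2. \tag{2}
$$

We assume that $U\ge0$ is smooth, that $U''>0$ at its zeros (the vacua), and that both integrals $\int_0^{\pm\infty}\sqrt U$ diverge. This includes $U=1-\cos\phi$ and $U=\frac14(1-\phi^2)^2$. Fix consecutive vacua $\phi_-<\phi_+$. The kink $K$ joining them solves $K'=\sqrt{2U(K)}$ and approaches them exponentially. Its mass is $M=\int K'^2dy$, and we center it so that $\int yK'^2dy=0$.

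The energy density, momentum density and pressure are

$$
\rho=\tfrac12\phi_t^2+\tfrac12(D\phi)^2+U,\qquad p=-\phi_tD\phi,\qquad j=\rho-2U. \tag{3}
$$

They satisfy

$$
\partial_t(a\rho)+\partial_xp=-Haj,\qquad \partial_t(ap)+\partial_xj=-Hap. \tag{4}
$$

Their integrals $E,P,J$ with respect to $a\,dx$ therefore obey

$$
\dot E=-HJ,\qquad P=P_0/a,\qquad |J|\le E. \tag{5}
$$

Our $P$ is the physical momentum, which is $a$ times the momentum used in [1].

We consider finite-energy solutions that tend to $\phi_-$ as $x\to-\infty$. Since $|\int_{\phi_-}^{\phi}\sqrt{2U}|\le E$, a bound on the energy confines $\phi$ to a compact interval, on which $|U'|\le C\sqrt U$. By (5) and the standard local theory, solutions are global and depend continuously on their data in $H^1\times L^2$. The identities below extend by approximation from smooth solutions that equal a vacuum for large $|x|$.

We will remove the oscillating part of the pressure with an improvement term of Callan-Coleman-Jackiw type [11]. Choose a smooth function $\Psi(\phi)$ equal to $\frac14(\phi-\phi_*)^2$ near each vacuum $\phi_*$. By (2), the Lagrangian density $\mathcal L=j-(D\phi)^2$ can be written

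$$
\mathcal L=\Box\Psi(\phi)+r,\qquad r=(\tfrac12-\Psi'')\,[\phi_t^2-(D\phi)^2]+\Psi'U'-U. \tag{6}
$$

On a compact range of $\phi$, Taylor expansion at the vacua gives

$$
|\Psi|+\Psi'^2\le CU,\qquad |r|\le C\sqrt U\,\rho,\qquad |r|\le CU^{3/2}\ \text{ near a vacuum}. \tag{7}
$$

A localized static system has zero total pressure (von Laue's theorem). The next lemma is a one-sided version for arbitrary motions, with no smallness assumption on the field. It is proved in Appendix A.

**Lemma 1.** *Suppose that $E\le\bar E$ on a time interval $I$ of length $\tau$, and that $\int_I|H|\,dt\le\tau^{-1/2}$. Then*

$$
\int_IJ\,dt\ge-C\tau^{4/5}, \tag{8}
$$

*where $C$ depends only on $U$, $\phi_-$ and $\bar E$.*

Put $H_\pm=\max(\pm H,0)$. Given $B\ge1$ and a small $\epsilon>0$, we call the scale factor *slow* if, for $t\ge0$,

$$
|H|\le Bh,\qquad |\dot H|\le Bh^2,\qquad \int_0^\infty H_-\,dt\le B,\qquad\text{where } h(t)=\frac{\epsilon}{1+\epsilon t}. \tag{9}
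$$

The total contraction is bounded, but the total expansion need not be. Every power law $a=(1+\epsilon t)^\nu$ with $\nu>0$ is slow. So are the hyperbolic-tangent cycles of [1] when a fixed shape is stretched over a time $1/\epsilon$. We will often use $\int_s^\infty h^{1+\alpha}dt=h(s)^\alpha/\alpha$.

Suppose that (9) holds with $\epsilon\le B^{-4}$, and that $E\le\bar E$ on $[s,t]$. Divide $[s,t]$ into consecutive intervals $I_k$, starting at times $s_k$ and of lengths $\tau_k=h(s_k)^{-1/2}$; the last may be shorter. Since $\int_{I_k}|H|\le B/\tau_k\le\tau_k^{-1/2}$, Lemma 1 applies. Freezing $H_+$ at $s_k$ gives

$$
\int_{I_k}H_+J\ge-Ch(s_k)\tau_k^{4/5}-Ch(s_k)^2\tau_k^2\ge-Ch(s_k)^{11/10}\tau_k .
$$

On $[s_k,s_k+\tau_k]$ the function $h$ changes by at most a factor of two. Summing over $k$, we obtain

$$
\int_s^tH_+J\,dt'\ge-Ch(s)^{1/10}. \tag{10}
$$

**Theorem 1.** *For all $\bar E$ and $B$ there are $\epsilon_0,C>0$ with the following property. If (9) holds with $\epsilon\le\epsilon_0$ and $E(0)\le\bar E$, then*

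$$
E(t)\le\big[E(s)+Ch(s)^{1/10}\big]\exp\int_s^tH_-\,dt',\qquad 0\le s\le t. \tag{11}
$$

*In particular, $E(t)$ is bounded and has a limit as $t\to\infty$.*

*Proof.* As long as $E\le e^B(\bar E+1)$, Eqs. (5) and (10) and Gronwall's inequality give (11). For small $\epsilon$ this strictly improves the assumed bound, which therefore holds for all times. Letting $t\to\infty$ and then $s\to\infty$ in (11) gives $\limsup E\le\liminf E$. ∎

The threshold $\epsilon_0$ must depend on $\bar E$. Take the $\phi^4$ potential, $a=(1+\epsilon t)^2$, and data with $\phi=\phi_t=0$ on $|x|\le2/\epsilon$. Signals travel a comoving distance of at most $1/\epsilon$, so $\phi=0$ on $|x|\le1/\epsilon$ forever, and $E\ge a/(2\epsilon)\to\infty$.

## III. Collective coordinates for the exact field

From now on $\phi\to\phi_\pm$ as $x\to\pm\infty$. We define the invariant mass and the center-of-momentum velocity by

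$$
\mu=\sqrt{E^2-P^2},\qquad v=P/E,\qquad \gamma=(1-v^2)^{-1/2}.
$$

By (5), at any expansion rate,

$$
v=\frac{P_0}{\sqrt{\mu^2a^2+P_0^2}}. \tag{12}
$$

This is (1) with $\mu$ in place of $M$, so the problem is to control $\mu$. Differentiation gives

$$
\dot\mu=-H\mathcal J,\qquad \dot v=-\frac{vH_*}{\gamma^2},\qquad\text{where}\quad \mathcal J=\frac{EJ-P^2}{\mu},\quad H_*=H\Big(1-\frac{\mathcal J}{\mu}\Big). \tag{13}
$$

Since $\rho+j\ge2|p|$, we have $J\ge2|P|-E$. Hence, for $P\ne0$,

$$
\mathcal J\ge-\frac{(E-|P|)^2}{\mu}\ge-\frac{\mu^3}{4P^2}. \tag{14}
$$

Introduce $y=\gamma a(x-X)$, with $X(t)$ to be chosen, and $\chi=\phi_t+vD\phi$. Completing squares in $\mu=\gamma(E-vP)$, as in Bogomolny's argument [12], gives

$$
\delta:=\mu-M=\int\big(\tfrac12\chi^2+\tfrac12\phi_y^2+U\big)dy-M=\frac12\int\big[\chi^2+(\phi_y-\sqrt{2U})^2\big]dy. \tag{15}
$$

Thus $\delta\ge0$, with equality only for an exact moving kink. We also need the densities

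$$
g=\tfrac12\chi^2+\tfrac12\phi_y^2-U,\qquad q=\frac{p-v\rho}{\gamma}=\frac{\gamma v(g-\chi^2)-\chi\phi_y}{\gamma^2}. \tag{16}
$$

Both vanish on an exact kink, and

$$
\int g\,dy=\mathcal J,\qquad \int q\,dy=0. \tag{17}
$$

In particular $|\mathcal J|\le\mu$ and $|H_*|\le2|H|$.

In the rest of this section we assume (9), with $\epsilon$ and $\delta$ small. Norms are taken in the variable $y$, and all constants are independent of $v$.

**Lemma 2.** *There is a $C^1$ function $X(t)$ such that $w=\phi-K(y)$ satisfies*

$$
\int wK'dy=0,\qquad \|w\|_{H^1}^2+\|\chi\|_{L^2}^2\le C\delta. \tag{18}
$$

*The quantity $\sigma=\gamma(a\dot X-v)$ is $O(\sqrt\delta)$, and*

$$
a\dot X=v-\frac{v\mathcal J}{M}+O(\delta+h\sqrt\delta). \tag{19}
$$

*Proof.* Equation (18) is the usual coercivity of the kink energy [13], applied to (15). We recall the argument. Translate $y$ so that $\phi$ and $K$ agree at $y=0$. Since $\sqrt{2U}$ is locally Lipschitz, (15) and Gronwall's inequality show that $\phi\to K$ in $H^1$ on bounded intervals as $\delta\to0$. The energy outside a large interval is then small, so the convergence holds on the whole line. The implicit function theorem now gives $X$. The operator $-\partial_y^2+U''(K)$ has ground state $K'>0$ with eigenvalue zero, and its essential spectrum is bounded away from zero. It is therefore coercive on the orthogonal complement of $K'$, and expanding (15) gives (18).

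At fixed $y$ we have

$$
w_t=\chi+(\sigma-\lambda y)\phi_y,\qquad \lambda=H+\dot\gamma/\gamma=H-v^2H_*=O(h). \tag{20}
$$

Multiply by $K'$, integrate, and use $\int yK'^2dy=0$. This gives $\sigma=O(\sqrt\delta)$ and

$$
M\sigma=-\int\chi\phi_y\,dy+O(\delta+h\sqrt\delta).
$$

By (16) and (17), $\int\chi\phi_y\,dy=\gamma v\,(\mathcal J-\|\chi\|_{L^2}^2)$. Dividing by $\gamma$ gives (19). ∎

The pressure $\mathcal J$ can be of order $\sqrt\delta$. The next lemma, proved in Appendix B, shows that its leading part is a time derivative and that the following part is nonnegative.

**Lemma 3.** *Let $\ell=h(t)^{-1/2}$ or $\ell=\epsilon^{-1/2}$. There are functions $Z(t)$, of class $C^1$, and $W(t)$ such that*

$$
\mathcal J=\dot Z+W+O\big(h\sqrt\delta+\delta/\ell+\delta^{3/2}+\ell^{-6}\big), \tag{21}
$$

$$
0\le W\le C(\delta+\ell^{-6}),\qquad \gamma|Z|\le C(\sqrt\delta+\ell\delta+\ell^{-6}). \tag{22}
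$$

The term $\delta^{3/2}$ includes the self-interaction of the radiation. It does not decay with $H$, so Lemma 3 alone cannot control an unbounded expansion. At late times Lemma 1 will take its place.

## IV. Kink dynamics

### A. Slow expansion and contraction

**Theorem 2.** *There are $\epsilon_0,C>0$, depending only on $U$, $\phi_\pm$ and $B$, with the following property. Assume (9) with $\epsilon\le\epsilon_0$, and let $\mu(0)-M\le\epsilon^2$. Then, for all $t\ge0$,*

$$
0\le\mu(t)-M\le C\epsilon^2,\qquad |v-V_{\rm ad}|\le C\epsilon^2|V_{\rm ad}|. \tag{23}
$$

*Moreover, the kink has a $C^1$ center $X_c(t)$ such that, for all $t\ge0$,*

$$
|a\dot X_c-V_{\rm ad}|\le C\epsilon^2,\qquad \Big\|\phi\Big(t,X_c+\frac{y}{a\gamma_{\rm ad}}\Big)-K(y)\Big\|_{H^1_y}\le C\epsilon. \tag{24}
$$

*The mass $\mu(t)$ has a limit $\mu_\infty$. If $a\to\infty$, then $av\to P_0/\mu_\infty$.*

An exact kink of any speed satisfies the hypothesis. So does a kink of speed $v_0$ with a perturbation of size $c\epsilon$ in the norms of (18), because $\mu\le(E-v_0P)/\sqrt{1-v_0^2}$. No symmetry or further spatial decay is required, and there is no condition on internal modes or resonances.

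*Proof.* Let $\Lambda\ge2$ and $\epsilon\le\Lambda^{-4}$, and suppose that $\delta\le\Lambda^2\epsilon^2$ on $[0,T]$. We will improve this bound using constants independent of $\Lambda$ and $T$.

Apply Lemma 3 with $\ell=h^{-1/2}$. By (22), $|Z|\le C(\Lambda\epsilon+\Lambda^2\epsilon^2h^{-1/2})$. Hence

$$
\sup_{[0,T]}h|Z|+\int_0^Th^2|Z|\,dt+\int_0^Th\big(h\sqrt\delta+\delta/\ell+\ell^{-6}\big)dt\le C\Lambda\epsilon^2 .
$$

The functions $H_\pm$ are Lipschitz, with $|\dot H_\pm|\le Bh^2$ almost everywhere. Multiply (21) by $H_\pm$ and integrate the term $\dot Z$ by parts. For any interval $I\subset[0,T]$ this gives

$$
\int_IH_-\mathcal J\le C\Lambda\epsilon^2+C\int_IH_-\delta, \tag{25}
$$

$$
-\int_IH_+\mathcal J\le C\Lambda\epsilon^2+C\Lambda^3\epsilon^3\int_IH_+ . \tag{26}
$$

In (26) we used $W\ge0$.

Let $t_1$ be the first time at which $|P|\le1/\epsilon$. Let $t_2$ be the first time at which $\int_{t_1}^{t_2}H_+=\epsilon^{-1/2}$. Either may be infinite. We bound $-\int H_+\mathcal J$ over the part of $[0,t]$, $t\le T$, that lies in each of three stages.

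*Before $t_1$.* Here $P^{-2}\le\epsilon^2$. Use (14), $H_+=H+H_-$ and $\frac{d}{dt}P^{-2}=2HP^{-2}$. We get

$$
-\int H_+\mathcal J\le C\int H_+P^{-2}\le C(\tfrac12+B)\epsilon^2 .
$$

*Between $t_1$ and $t_2$.* Equation (26) gives the bound $C\Lambda\epsilon^2+C\Lambda^3\epsilon^{5/2}\le C\Lambda\epsilon^2$.

*After $t_2$.* For small $\epsilon$ we have $|P|\le\epsilon^{-1}\exp(B-\epsilon^{-1/2})\le\epsilon$. Also $\epsilon^{-1/2}\le B\log(1+\epsilon t_2)$ by (9), so $h(t_2)\le\epsilon^{20}$. In this stage $E\le M+1$ and $\mathcal J=J+O(P^2)$. Since $\frac{d}{dt}P^2=-2HP^2$, we have $\int H_+P^2\le(\frac12+B)\epsilon^2$. Equation (10) now gives

$$
-\int H_+\mathcal J\le Ch(t_2)^{1/10}+C\epsilon^2\le C\epsilon^2 .
$$

We add the three stages to (25) and use $\dot\delta=-H_+\mathcal J+H_-\mathcal J$. The result is

$$
\delta(t)\le C\Lambda\epsilon^2+C\int_0^tH_-\delta\,dt' .
$$

Since $\int H_-\le B$, Gronwall's inequality gives $\delta\le C_1\Lambda\epsilon^2$. Fix $\Lambda>2C_1$ and then take $\epsilon_0$ small. The assumed bound is improved by a factor of two, so by continuity it holds for all times. This proves the first part of (23). By (12), both $v/V_{\rm ad}$ (when $P_0\ne0$) and $\gamma/\gamma_{\rm ad}$ lie in $[M/\mu,1]$, which proves the second part.

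To define the center, apply Lemma 3 again, now with $\ell=\epsilon^{-1/2}$. Then $\dot Z=\mathcal J+O(\epsilon^2)$ and $\gamma|Z|\le C\epsilon$. Set

$$
X_c=X+\frac{vZ}{Ma}.
$$

By (13) and (19),

$$
a\dot X_c=a\dot X+\frac{v\dot Z}{M}+\frac{(\dot v-Hv)Z}{M}=v+O(\epsilon^2).
$$

Replacing $(X,\gamma)$ by $(X_c,\gamma_{\rm ad})$ shifts $y$ by $O(\epsilon)$ and rescales it by $1+O(\epsilon^2)$. Thus (24) follows from (18).

Finally, if $\int_0^\infty H_+<\infty$, then $\mu$ converges because $|\dot\mu|\le|H|\mu$. Otherwise $t_2<\infty$ and $P\to0$. Then (10) shows that $E$ converges, as in Theorem 1, and hence so does $\mu$. The limit of $av$ follows from (12). ∎

The order $\epsilon^2$ in (23) is optimal. Take $a=1+\epsilon t$ and an exact initial kink of fixed speed. Multiplying (20) by $yK'$ gives

$$
\frac{d}{dt}\int ywK'dy=-\frac{H}{\gamma^2}\int y^2K'^2dy+O(\sqrt\delta).
$$

Integrating over $0\le t\le1$ and using (18), we find $\sup_{[0,1]}\delta\ge c\epsilon^2$.

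### B. Fast expansion and contraction

We now drop (9). The exact relations of Section III still restrict the motion.

**Theorem 3.** *Let $P_0\ne0$. For every scale factor, $|v|\le|V_{\rm ad}|$, with equality only at times when the field is an exact moving kink. If the initial state is an exact kink and $H\ge0$, then*

$$
\gamma_{\rm ad}^2-\tfrac14(1-a^{-2})\le\gamma^2\le\gamma_{\rm ad}^2 . \tag{27}
$$

*Proof.* The first claim follows from (12) and (15). For $H\ge0$, Eqs. (13) and (14) give $\frac{d}{dt}\mu^{-2}\ge-a\dot a/(2P_0^2)$. Hence $\mu^{-2}\ge M^{-2}-(a^2-1)/(4P_0^2)$. Multiply by $P^2=P_0^2/a^2$ and use $\gamma^2=1+P^2/\mu^2$. ∎

Thus, as long as $\gamma_{\rm ad}$ is large, (1) gives the Lorentz factor accurately however abrupt the expansion is.

After a closed cycle applied to an exact kink, Theorem 3 shows that the center-of-momentum speed cannot have increased. This agrees with the slowing seen in [1]. The kink itself, however, eventually separates from the radiation, and the recoil can accelerate it. Radiative recoil is familiar from soliton perturbation theory [14]. We compute it here for a short cycle.

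Take $U=1-\cos\phi$ and $K=4\arctan e^y$. In the conformal time $\eta=\int_0^t dt'/a$, let

$$
a^2=1+\frac{\kappa}{s}\,b(\eta/s),\qquad \kappa>0,\quad 0<s\le1. \tag{28}
$$

Here $b\ge0$ is a smooth bump supported in $[0,1]$, with a single maximum and unit integral. The space expands once, contracts back, and then stays static.

**Theorem 4.** *Let the initial state be an exact sine-Gordon kink with velocity $v_0\in(0,1)$ and Lorentz factor $\gamma_0$. For small $\kappa$, the kink emerging from the cycle (28) has an asymptotic velocity $v_\infty$, and*

$$
\lim_{s\to0}\frac{v_\infty}{\sqrt{1-v_\infty^2}}=\gamma_0v_0\Big(1+\frac{\kappa^2}{12\gamma_0^2}\Big)+O(\kappa^3). \tag{29}
$$

*In particular, $v_\infty>v_0$ if $\kappa$, and then $s$, are chosen small enough.*

We use the following part of the main theorem of Chen and Lührmann [15]. Suppose that sine-Gordon data in static space differ from a kink of velocity $v_0$ by a sufficiently small amount $\varepsilon$ in the norm $\|\langle x\rangle\,\cdot\,\|_{H^3\times H^2}$. Then there are a path $\xi(t)$ and a velocity $v_\infty=v_0+O(\varepsilon)$ such that $\dot\xi\to v_\infty$. Moreover, $(\phi,\phi_t)(t,\xi(t)+\cdot)$ converges uniformly to the centered kink state of velocity $v_\infty$.

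*Proof.* Put $\phi^0=K(\gamma_0(x-v_0\eta))$ and $z=\phi-\phi^0$. Then

$$
z_{\eta\eta}-z_{xx}=-(a^2-1)\sin\phi^0-a^2[\sin(\phi^0+z)-\sin\phi^0].
$$

Since $\int_0^sa^2d\eta=s+\kappa$, the wave energy estimate and Gronwall's inequality give $\|\langle x\rangle(z,z_\eta)\|_{H^3\times H^2}\le C\kappa$ on $[0,s]$, uniformly in $s$. Hence [15] applies after the cycle. Integrating the equation over $[0,s]$ also shows that, as $s\to0$, the state at the end of the cycle converges in $H^1\times L^2$ to

$$
\phi=K(y),\qquad \phi_t=-\gamma_0v_0K'(y)-\kappa\sin K(y),\qquad y=\gamma_0x. \tag{30}
$$

To identify $v_\infty$ we use the Bäcklund transformation, in the manner of [16]:

$$
(\partial_x+\partial_t)(\phi-\psi)=2e^{-\theta}\sin\frac{\phi+\psi}2,\qquad(\partial_x-\partial_t)(\phi+\psi)=2e^{\theta}\sin\frac{\phi-\psi}2. \tag{31}
$$

The sum of these equations determines $\psi_t$. Their difference is

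$$
\psi_x=\phi_t+2\sinh\theta\,\sin\frac\phi2\cos\frac\psi2-2\cosh\theta\,\cos\frac\phi2\sin\frac\psi2 . \tag{32}
$$

For an exact kink, (32) is solved by $\psi=0$ with $\tanh\theta$ equal to its velocity. We have $\sin(K/2)=\operatorname{sech}y$ and $\cos(K/2)=-\tanh y$. The linearization of (32) in $(\psi,\sinh\theta)$ at the kink of velocity $v_0$ is therefore

$$
(f,\beta)\mapsto\gamma_0(f_y-f\tanh y)-2\beta\operatorname{sech}y .
$$

The operator $f\mapsto f_y-f\tanh y=\cosh y\,(f\operatorname{sech}y)_y$ is injective on $H^1$, and its range in $L^2$ is the orthogonal complement of $\operatorname{sech}y$. So the linearization is an isomorphism from $H^1\times\mathbb R$ to $L^2$. By the implicit function theorem, every nearby state $(\phi,\phi_t)$ determines a unique nearby pair $(\psi,\theta)$, which depends smoothly on the state.

Take this pair at the end of the cycle, and evolve $(\psi,\psi_t)$ by the sine-Gordon equation. Energy conservation keeps $\|\psi(t)\|_{H^1}\le C\kappa$. Let $d_1,d_2$ be the differences between the two sides of the equations in (31). They solve

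$$
(\partial_x-\partial_t)d_1=-e^{-\theta}\cos\tfrac{\phi+\psi}2\;d_2,\qquad(\partial_x+\partial_t)d_2=-e^{\theta}\cos\tfrac{\phi-\psi}2\;d_1,
$$

so they remain zero. Thus (32) holds at all later times with the same $\theta$.

Along a sequence $t\to\infty$, the function $\psi(t,\xi(t)+\cdot)$ converges weakly in $H^1$ and locally uniformly. The limit solves (32) for the exact kink of velocity $v_\infty$. Uniqueness gives $v_\infty=\tanh\theta$.

It remains to find $\theta$ for the state (30). Equation (32) becomes

$$
\gamma_0\psi_y-2\cosh\theta\,\tanh y\,\sin\frac\psi2=2\operatorname{sech}y\,\Big[\kappa\tanh y+\sinh\theta\cos\frac\psi2-\gamma_0v_0\Big].
$$

Write $\psi=\kappa\psi_1+\kappa^2\psi_2+O(\kappa^3)$ and $\sinh\theta=\gamma_0v_0+\kappa u_1+\kappa^2u_2+O(\kappa^3)$. The first order gives $u_1=0$ and $\psi_1=-\gamma_0^{-1}\operatorname{sech}y$. The second order is

$$
\gamma_0(\psi_2'-\psi_2\tanh y)=2\operatorname{sech}y\,\big(u_2-\tfrac18\gamma_0v_0\psi_1^2\big).
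$$

The right side must be orthogonal to $\operatorname{sech}y$. Since $\int\operatorname{sech}^2y\,dy=2$ and $\int\operatorname{sech}^4y\,dy=4/3$, we get $u_2=v_0/(12\gamma_0)$. This is (29). ∎

## V. Conclusions

The adiabatic relations of [1] hold for the full field equation and for all times under the conditions (9), which allow unlimited power-law expansion. The velocity error is $O(\epsilon^2)$ and the profile error is $O(\epsilon)$, uniformly in the initial speed. The order $\epsilon^2$ is optimal for the invariant mass. The uniformity in time comes from Lemma 1: a finite-energy field cannot sustain a negative total pressure, so a slow expansion does almost no work on it.

At arbitrary rates, the adiabatic value is an upper bound for the center-of-momentum speed. It does not bound the final speed of the kink itself, which a short cycle can increase.

Theorem 2 does not cover eternal exponential expansion or contraction to $a=0$. It also does not assert that the remainder decays, since oscillons may survive next to the kink.

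## Appendix A: Lower bound on the averaged pressure

We prove Lemma 1 with a virial weight that adapts to wherever the energy is concentrated. Maximizing over decompositions into clusters is an idea from Graf's work on $N$-body scattering [17], and convex envelopes are used to find clusters in sticky-particle dynamics [18]. Here we apply a convex envelope to the second primitive of the energy density.

### 1. Smoothed balance laws

Since $|J|\le\bar E$, we may assume that $\tau$ is large. By approximation, we may also assume that $\phi$ is a classical solution equal to a vacuum for large $|x|$. Rescale $x$ so that $a=1$ at the start of $I$. Then $\frac12\le a\le2$ on $I$, and conformal time runs over $[0,\eta_1]$ with $\eta_1\le2\tau$. Equations (4) become

$$
(a^2\rho)_\eta+(a^2p)_x=(a^2)_\eta U,\qquad(a^2p)_\eta+(a^2j)_x=0 .
$$

Put $R=\tau^{2/5}$. Let $k$ be a smooth probability density supported in $[-R,R]$, with $|k^{(i)}|\le CR^{-1-i}$ for $i\le2$. Define, by convolution in $x$,

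$$
\begin{aligned}
n&=k*\Big(a^2\rho-\Psi_{xx}-\int_0^\eta(a^2)_\eta U\,d\eta'\Big),\\
Q&=k*(a^2p+\Psi_{x\eta}),\\
S&=k*(a^2j-\Psi_{\eta\eta})=k*(\phi_x^2+a^2r-\Psi_{xx}).
\end{aligned} \tag{A1}
$$

The last equality is (6). These functions satisfy exactly

$$
n_\eta+Q_x=0,\qquad Q_\eta+S_x=0. \tag{A2}
$$

By (7) and the hypothesis on $H$, for large $\tau$,

$$
\|n\|_{L^1}+\|Q\|_{L^1}\le C,\qquad|n-k*(a^2\rho)|\le C(R^{-3}+R^{-1}\tau^{-1/2})\le R^{-2}. \tag{A3}
$$

### 2. The convex envelope

At a fixed $\eta$, choose $\Theta$ with $\Theta_{xx}=R^{-2}-n$, and let $\Theta_*$ be its convex envelope. Since $n$ has compact support, $\Omega=\{\Theta>\Theta_*\}$ is a bounded open set. On each component $(\alpha_i,\beta_i)$, the envelope is the common tangent to $\Theta$ at the two endpoints. Hence $\int_{\alpha_i}^{\beta_i}n\,dx=R^{-2}(\beta_i-\alpha_i)$, and

$$
|\Omega|\le CR^2. \tag{A4}
$$

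If $x\notin\Omega$, the graph of $\Theta$ lies above its tangent at $x$. Therefore

$$
0\le\Theta(x+3R)+\Theta(x-3R)-2\Theta(x)=\int(3R-|x'-x|)_+\,[R^{-2}-n(x')]\,dx' .
$$

Together with (A3), this gives $\int_{x-R}^{x+R}\rho\,dx'\le C/R$. Since $U\le\rho$ and $|\partial_xU(\phi)|\le C\rho$, it follows that $U(\phi)\le C/R$ on $[x-R,x+R]$. Now (7) and the second form of $S$ in (A1) give

$$
S(x)\ge-CR^{-3/2}\int_{x-R}^{x+R}\rho\,dx',\qquad x\notin\Omega .
$$

Consequently,

$$
S\ge-CR^{-5/2}\ \text{ on }\mathbb R\setminus\Omega,\qquad\int_{\mathbb R\setminus\Omega}S\,dx\ge-CR^{-1/2}. \tag{A5}
$$

### 3. Convexity in time

For a bounded open set $O$, let $f_O=\frac12(x-\alpha)(\beta-x)$ on each component $(\alpha,\beta)$, and $f_O=0$ elsewhere. Put

$$
G_O(\eta)=\int f_O\,(n-R^{-2})\,dx,\qquad G(\eta)=\int(\Theta-\Theta_*)\,dx .
$$

After two integrations by parts, each component contributes to $G_O$ the integral of $\Theta$ minus its chord over that component. Every chord lies above $\Theta_*$. Thus $G_O\le G$, with equality when $O=\Omega(\eta)$.

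For fixed $O$, Eq. (A2) gives $|G_O'|=|\int f_O'Q\,dx|\le C|O|$. By (A4), $G$ is therefore Lipschitz with constant $CR^2$. Differentiating once more,

$$
G_O''+\int S\,dx=\int_{\mathbb R\setminus O}S\,dx+\frac12\sum_i(\beta_i-\alpha_i)\,[S(\alpha_i)+S(\beta_i)],
$$

where the sum runs over the components of $O$. At a time when $O=\Omega(\eta)$, the right side is at least $-C_2R^{-1/2}$, by (A4) and (A5).

Choose $N(\eta)$ with $N''=\int S\,dx+2C_2R^{-1/2}$. At every point, $G+N$ is touched from below by a $C^2$ function whose second derivative there is positive. Hence $G+N$ minus an affine function has no interior local maximum, so $G+N$ is convex. Comparing its slopes at the two endpoints gives

$$
\int_0^{\eta_1}\!\!\int S\,dx\,d\eta\ge-C(R^2+\tau R^{-1/2})\ge-C\tau^{4/5}.
$$

By (A1), the left side equals $\int_IJ\,dt-\big[\int\Psi_\eta\,dx\big]_0^{\eta_1}$. The bracket is bounded, by (7). This proves (8). ∎

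## Appendix B: Virial identity around the kink

We prove Lemma 3. Localized virial identities are a standard tool for kinks [19]. The version below is arranged to be uniform in $\gamma$.

Let $F_1$ be smooth and odd, with $0\le F_1'\le1$, $F_1'=1$ on $[-1,1]$, and $F_1'=0$ outside $[-2,2]$. Put $F=\ell F_1(y/\ell)$ and $m=1-F_y$. For both choices of $\ell$ we have $|\dot\ell|\le h\ell\le1/\ell$, and

$$
|F|+|yF_y|+h^{-1}|F_t|\le C\min(|y|,\ell),\qquad |m_y|\le C/\ell,\qquad |m_t|+h|ym_y|\le Ch. \tag{B1}
$$

Time derivatives of weights are taken at fixed $y$. For any balance law $\partial_t(aA_0)+\partial_xA_1=aA_2$ and any weight $f(t,y)$, the chain rule gives

$$
\frac{d}{dt}\int\frac{fA_0}{\gamma}\,dy=\int f_y(A_1-vA_0)\,dy+\frac1\gamma\int\big\{[f_t+(\lambda y-\sigma)f_y]A_0+fA_2\big\}dy. \tag{B2}
$$

### 1. The momentum virial

By (4), we may take $A_0=\gamma q$, $A_1=j-vp$ and $A_2=-H(p-vj)-\dot v\rho$. Using (13) and the identity $\rho/\gamma^2=2U+g+\gamma vq$, we find

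$$
\frac{A_2}{\gamma}=-Hq+\frac v\gamma\Big[H_*(g+\gamma vq)-\frac{2H\mathcal J}{\mu}\,U\Big]. \tag{B3}
$$

The flux is

$$
A_1-vA_0=j-2vp+v^2\rho=\zeta^2+\gamma^{-2}\mathcal L,\qquad\zeta=D\phi+v\phi_t=v\chi+\phi_y/\gamma,
$$

and its integral over $y$ is $\mathcal J$.

Put $\omega=|w|+|w_y|+|\chi|$. Since $\frac12K'^2=U(K)$, Eq. (16) gives

$$
|g|+\gamma|q|\le C(e^{-c|y|}\omega+\omega^2). \tag{B4}
$$

By (18), the integral of the right side against $\min(|y|,\ell)$ is at most $C(\sqrt\delta+\ell\delta)$. Also $|\mathcal J|\le C\sqrt\delta$ and $U\le C(e^{-c|y|}+w^2)$. Finally, (17) gives $\int F_yq\,dy=-\int mq\,dy=O(\delta+\ell^{-6})$, while $\sigma=O(\sqrt\delta)$.

Let $Z_1=\int Fq\,dy$. Then $\gamma|Z_1|\le C(\sqrt\delta+\ell\delta)$, and (B2) with $f=F$ gives

$$
\dot Z_1=\mathcal J-\int m(\zeta^2+\gamma^{-2}\mathcal L)\,dy+O\big(h\sqrt\delta+\delta/\ell+\delta^{3/2}+\ell^{-6}\big). \tag{B5}
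$$

### 2. The exterior correction

By (6), we may also take

$$
A_0=\frac{\Psi'\phi_t}{\gamma},\qquad A_1=-\frac{\Psi'D\phi}{\gamma},\qquad A_2=\frac{\mathcal L-r}{\gamma}-\frac{\dot\gamma}{\gamma}A_0 .
$$

Now $A_1-vA_0=-\Psi'\zeta/\gamma$. Both $|\phi_t|/\gamma$ and $|\zeta|$ are at most $|\chi|+|\phi_y|$.

On the support of $m$ we have $|y|\ge\ell$, so $\phi$ is near a vacuum. By (7) and (18),

$$
\int_{|y|\ge\ell}\big(|A_0|+|A_1-vA_0|+\zeta^2\big)dy\le C(\delta+\ell^{-6}),\qquad\int_{|y|\ge\ell}|r|\,dy\le C(\delta^{3/2}+\ell^{-6}).
$$

Let $Z_2=\gamma^{-1}\int mA_0\,dy$. Then $\gamma|Z_2|\le C(\delta+\ell^{-6})$, and (B2) with $f=m$ gives

$$
\dot Z_2=\gamma^{-2}\int m\mathcal L\,dy+O\big(\delta/\ell+\delta^{3/2}+\ell^{-6}\big). \tag{B6}
$$

Adding (B5) and (B6) proves (21) and (22), with $Z=Z_1+Z_2$ and $W=\int m\zeta^2dy$. ∎
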